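# A short proof of Dalibard's theorem on viscous conservation laws with periodic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard proved that every integrable perturbation of a periodic stationary solution of $\partial_tu+\operatorname{div}A(y,u)=\Delta u$ approaches a periodically modulated Gaussian or Burgers wave in $L^1$. We give a short proof, in every dimension and for data of any size. It uses one unweighted energy estimate, one corrector and the $L^1$ contraction.

## 1. Introduction

### The theorem

Consider
$$\partial_tu+\operatorname{div}\big(A(y,u)\big)=\Delta u,\qquad t>0,\quad y\in\mathbb R^N, \tag{1}$$
where $A\in C^4(\mathbb T^N\times\mathbb R)^N$ and $\mathbb T^N=\mathbb R^N/\mathbb Z^N$. Assume that there is $n\in(0,1+2/N)$ such that, for every $U>0$,
$$|\partial_uA(y,u+h)-\partial_uA(y,u)|+|\operatorname{div}_yA(y,u+h)-\operatorname{div}_yA(y,u)|\le C_U(|h|+|h|^n) \tag{G}$$
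for all $y\in\mathbb T^N$, $|u|\le U$ and $h\in\mathbb R$.

Let $v$ be a bounded periodic stationary solution of (1). By elliptic regularity, $v\in C^4$. Write $\langle\cdot\rangle$ for the mean over $\mathbb T^N$, and set
$$b=\partial_uA(\cdot,v),\qquad \beta=\tfrac12\partial_u^2A(\cdot,v),\qquad Lg=-\Delta g+\operatorname{div}(bg).$$
It is classical [2, Ch. 3] that the kernel of $L$ on $\mathbb T^N$ is spanned by a function $m>0$ with $\langle m\rangle=1$, and that $L^*\chi=g$ is solvable if and only if $\langle gm\rangle=0$. Put $c=\langle bm\rangle$, and let $\chi_j\in C^2(\mathbb T^N)$ solve
$$L^*\chi_j=-\Delta\chi_j-b\cdot\nabla\chi_j=b_j-c_j. \tag{2}$$
Define
$$Q_{ij}=(e_i+\nabla\chi_i)\cdot(e_j+\nabla\chi_j),\qquad \eta=\langle mQ\rangle,\qquad a=\begin{cases}\langle\beta m^2(1+\chi')\rangle,&N=1,\\0,&N\ge2.\end{cases}$$
The matrix $\eta$ is positive definite, because $\xi\cdot\eta\xi=\langle m|\xi+\nabla(\chi\cdot\xi)|^2\rangle\ge(\min m)|\xi|^2$. The effective equation is
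$$\partial_sH+a\,\partial_x(H^2)=\eta:D^2H. \tag{3}$$
Let $\Gamma$ be the heat kernel of $\eta:D^2$. The source solution of (3) with mass $M$ is $H_M=M\Gamma$ if $a=0$. If $a\ne0$, it is
$$H_M(s,x)=-\frac\eta a\,\partial_x\log\Big(1+(e^{-aM/\eta}-1)\int_{-\infty}^x\Gamma(s,z)\,dz\Big). \tag{4}$$
In both cases $H_M(s,x)=(2s)^{-N/2}F_M(x/\sqrt{2s})$. The profile $F_M=H_M(\frac12,\cdot)$ has Gaussian decay and solves
$$-\eta:D^2F_M-\operatorname{div}(xF_M)+a\,\partial_x(F_M^2)=0,\qquad \int F_M=M.$$

**Theorem (Dalibard [5]).** *Let $u$ be the solution of (1) with $u(0)\in v+L^1(\mathbb R^N)$, and let $M=\int(u(0)-v)$. Then*
$$\lim_{t\to\infty}\int_{\mathbb R^N}\Big|u(t,y)-v(y)-\frac{m(y)}{(1+2t)^{N/2}}F_M\Big(\frac{y-ct}{\sqrt{1+2t}}\Big)\Big|\,dy=0.$$

This contains Theorem 1 of [5], where $m$ is called $f_0$. That theorem assumes (G), $A\in W^{5,\infty}_{\rm loc}\subset C^4$, and $\operatorname{div}_yA(\cdot,p_0)=0$ for some $p_0$. We do not need the last condition. Appendix A checks that our profile is the one in [5].

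### Previous work

Escobedo and Zuazua [7] treated fluxes independent of $y$. Blanchet, Dolbeault and Kowalczyk [3] treated linear periodic fluxes, with a rate, under a moment condition. For nonlinear periodic fluxes, Le Blanc [10] proved $L^2$ decay for data lying between two periodic stationary solutions. For $N=1$ she also proved $L^1$ decay of such perturbations when $M=0$.

The only proof of the full theorem that I know is Dalibard's. It uses:

- a uniform $L^\infty$ bound;
- two-scale approximate solutions with first- and second-order correctors;
- weighted $L^2$ estimates for small data;
- a quasi-Lyapunov function and an analysis of $\omega$-limit sets, relying on the convergence theorem of [7];
- a second set of weighted estimates and a continuation argument for large data.

### What is new

The contribution of this paper is the proof, which uses none of these five ingredients. It has two new points.

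1. **A Lyapunov functional for data of any size (Lemma 1).** Le Blanc's entropy is built from periodic stationary solutions, in the spirit of [1]. Under (G) these need not enclose the data. For example, for $N=1$ and $A=2\pi u^2\sin2\pi y$, they are $0$ and $(\gamma+\cos2\pi y)^{-1}$ with $|\gamma|>1$, one for each mean. All are below $1/2$ at $y=0$. We use only the stationary solutions near $v$, and give them a large weight in the entropy.

2. **Passing from almost every time to every time (Section 6).** We compare the solution with its own translates in time and along the lattice. This replaces the dynamical systems argument.

The other ideas are classical: Nash's decay argument [11], the rescaling method [9], harmonic coordinates [2], and the Hopf–Cole transformation [4, 8]. Rescaling and homogenization were combined in [6] for periodic diffusion coefficients.

## 2. Preliminaries

The perturbation $f=u-v$ solves
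$$\partial_tf+\operatorname{div}\big(B(y,f)\big)=\Delta f,\qquad B(y,f)=A(y,v(y)+f)-A(y,v(y)). \tag{5}$$

We use the standard Cauchy theory, which the statement of the theorem presupposes (see [10, §3.1] and [12]). The solution semigroup of (5) on $L^1$ preserves order and mass, and is an $L^1$ contraction. For $f(0)\in C_c^\infty$, the solution is bounded on each strip $[0,T]\times\mathbb R^N$; for completeness, Appendix B proves this under (G). By $L^2$ regularity for the heat equation, it then lies in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$. Boundedness serves only to justify computations, and no estimate below depends on the bound.

We also use the Gagliardo–Nirenberg inequality
$$\|g\|_r^r\le C\|g\|_1^{2/N}\|\nabla g\|_2^2,\qquad r:=2+\frac2N,\quad g\in L^1\cap H^1(\mathbb R^N). \tag{6}$$
Note that $r>\max(2,n+1)$.

The explicit formulas show that $M\mapsto F_M$ is continuous into $L^1$. By contraction, the set of data $f(0)$ for which the theorem holds is therefore closed in $L^1$. **So we may assume $f(0)\in C_c^\infty$.** Constants may depend on $A$, $v$ and $f(0)$.

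## 3. Decay

### A change of unknown

Let $\Delta^{-1}$ be the inverse Laplacian on periodic functions of mean zero. Since $B\in C^4$, the map
$$\mathcal F(w)=w-\Delta^{-1}\operatorname{div}\big(B(\cdot,w)\big)$$
is of class $C^2$ from $C^2(\mathbb T^N)$ to itself, and $\mathcal F(0)=0$. Its derivative at $0$ is
$$g\mapsto g-\Delta^{-1}\operatorname{div}(bg)=\langle g\rangle-\Delta^{-1}Lg.$$
This operator is a compact perturbation of the identity, and it maps $m$ to $1$. It is injective because $\ker L=\mathbb Rm$. Hence it is invertible.

By the inverse function theorem, $w(\cdot,k)=\mathcal F^{-1}(k)$ is defined for constants $|k|\le\delta$. It is a $C^2$ curve in $C^2(\mathbb T^N)$ of stationary solutions of (5), with $w(\cdot,0)=0$ and $\partial_kw(\cdot,0)=m$. Decrease $\delta$ so that $\partial_kw\ge m/2$.

Extend this family to all $k\in\mathbb R$ by
$$W(y,k)=w(y,\bar k)+k-\bar k,\qquad \bar k:=\max(-\delta,\min(k,\delta)).$$
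Then, for some $\kappa>0$,
$$\kappa\le\partial_kW\le C,\qquad |\nabla_yW|\le C|k|,\qquad |W(y,k)-m(y)k|\le Ck^2. \tag{7}$$
Define the new unknown $p(t,y)$ by
$$f=W(y,p).$$
Then $\kappa|p|\le|f|\le C|p|$. In particular, $\|p(t)\|_1\le C$ by contraction.

**Lemma 1.** *For all $t\ge0$,*
$$\|p(t)\|_2^2+\int_t^\infty\big(\|\nabla p\|_2^2+\|p\|_r^r\big)\,dt'\le C(1+t)^{-N/2}.$$

*Proof.* Set $J(y,k)=B(y,W(y,k))-\nabla_yW(y,k)$. Since $\nabla f=\nabla_yW+\partial_kW\,\nabla p$, we have $p(t)\in H^1$, and (5) reads
$$\partial_tf=\operatorname{div}\big(\partial_kW(y,p)\,\nabla p-J(y,p)\big). \tag{8}$$
The corners at $k=\pm\delta$ do not affect the chain rule, since $\nabla p=0$ almost everywhere on $\{|p|=\delta\}$.

For $|k|\le\delta$ we have $\operatorname{div}_yJ(y,k)=0$, by stationarity. For $|k|>\delta$,
$$J(y,k)-J(y,\bar k)=A(y,V+k-\bar k)-A(y,V),$$
where $V=v+w(\cdot,\pm\delta)$ is one of two fixed $C^1$ functions. Take the divergence and apply (G). This gives, for all $k$,
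$$|\operatorname{div}_yJ(y,k)|\le C(|k|+|k|^n)\,\mathbf 1_{|k|>\delta}. \tag{9}$$

Let $\theta(k)=k+K\bar k$, with $K>0$ to be chosen, and put
$$E(t)=\int_{\mathbb R^N}\int_0^{p(t,y)}\theta(k)\,\partial_kW(y,k)\,dk\,dy,\qquad G(y,k)=\int_0^k\theta'(l)J(y,l)\,dl.$$
Then $E'=\int\theta(p)\,\partial_tf$, and (8) gives
$$E'+\kappa\big(\|\nabla p\|_2^2+K\|\nabla\bar p\|_2^2\big)\le\int\theta'(p)J(y,p)\cdot\nabla p=-\int(\operatorname{div}_yG)(y,p).$$
The equality holds because $y\mapsto G(y,p(t,y))$ is in $W^{1,1}$, so its divergence has integral zero.

Wherever $\operatorname{div}_yJ\ne0$, we have $\theta'=1$. Hence (9) and $r>\max(2,n+1)$ give, for every $\varepsilon>0$,
$$|(\operatorname{div}_yG)(y,p)|\le C(p^2+|p|^{n+1})\mathbf 1_{|p|>\delta}\le\varepsilon|p|^r+C_\varepsilon|\bar p|^r,$$
**with constants independent of $K$.** Apply (6) to $p$ and to $\bar p$, which are both bounded in $L^1$:
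$$E'+\kappa\|\nabla p\|_2^2+\kappa K\|\nabla\bar p\|_2^2\le C\varepsilon\|\nabla p\|_2^2+CC_\varepsilon\|\nabla\bar p\|_2^2.$$
Choose first $\varepsilon$ small and then $K$ large. We obtain
$$E'\le-\tfrac\kappa2\|\nabla p\|_2^2. \tag{10}$$

By (7), $E$ is comparable to $\|p\|_2^2$. By Hölder's inequality and (6),
$$\|p\|_2^{2(r-1)}\le\|p\|_1^{r-2}\|p\|_r^r\le C\|\nabla p\|_2^2.$$
So $E'\le-C^{-1}E^{1+2/N}$, and therefore $E(t)\le C(1+t)^{-N/2}$. Integrating (10) over $(t,\infty)$ and using (6) bounds the other two terms. ∎

## 4. Harmonic coordinates

Write $B(y,f)=b(y)f+R$. Use Taylor's formula and (7) for $|p|\le1$, and (G) for $|p|>1$. This gives
$$|R|\le C(p^2+|p|^r),\qquad\text{and, if }N=1,\quad |R-\beta m^2p^2|\le C(|p|^3+p^4). \tag{11}$$

Let $X(t,y)=y+\chi(y)-ct$. By (2), $(\partial_t+b\cdot\nabla+\Delta)X=0$. Hence, for smooth $\varphi$,
$$(\partial_t+b\cdot\nabla+\Delta)\big[\varphi(X)\big]=Q:D^2\varphi(X).$$
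Suppose that $\varphi$ and its derivatives are bounded, and let $\lambda>0$. Testing (5) with $\varphi(X/\lambda)$ gives the exact identity
$$\frac d{dt}\int f\,\varphi\Big(\frac X\lambda\Big)dy=\frac1{\lambda^2}\int f\,Q:D^2\varphi\Big(\frac X\lambda\Big)dy+\frac1\lambda\sum_j\int R\cdot(e_j+\nabla\chi_j)\,\partial_j\varphi\Big(\frac X\lambda\Big)dy. \tag{12}$$
This identity yields both the tail estimate and the effective equation.

**Lemma 2.** *For all $t\ge0$ and $\lambda>0$,*
$$\int_{|y-ct|>\lambda}|f(t,y)|\,dy\le \frac{C\sqrt{1+t}}\lambda.$$

*Proof.* By comparison, $f$ lies between a nonpositive and a nonnegative solution with $C_c^\infty$ data. So we may assume that $f$ has one sign. We may also assume $\lambda\ge C_0\sqrt{1+t}$ for a large constant $C_0$, since otherwise the $L^1$ bound suffices.

Take $0\le\varphi\le1$ with $\varphi(x)=0$ for $|x|\le\frac14$ and $\varphi(x)=1$ for $|x|\ge\frac12$. If $C_0$ is large, then $f\varphi(X/\lambda)=0$ at time $0$, and $\varphi(X/\lambda)=1$ wherever $|y-ct|>\lambda$. By (11) and Lemma 1, $\int_0^t\|R\|_1\le C\sqrt{1+t}$. Integrating (12) in time therefore bounds the tail by
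$$\frac{Ct}{\lambda^2}+\frac{C\sqrt{1+t}}\lambda\le\frac{C'\sqrt{1+t}}\lambda.\qquad ∎$$

## 5. The scaling limit

For $\lambda\ge1$ and $s>0$, set
$$P_\lambda(s,x)=\lambda^Np(\lambda^2s,\ \lambda x+c\lambda^2s).$$
Lemmas 1 and 2, together with (6), give
$$\|P_\lambda(s)\|_1\le C,\qquad \|P_\lambda(s)\|_2^2+\int_s^\infty\big(\|\nabla P_\lambda\|_2^2+\|P_\lambda\|_r^r\big)\,ds'\le Cs^{-N/2}, \tag{13}$$
$$\int_{|x|>\rho}|P_\lambda(s,x)|\,dx\le\frac{C\sqrt{s+\lambda^{-2}}}\rho\qquad(\rho>0). \tag{14}$$

We need one elementary fact about averages. If $g$ is bounded and periodic, $z\in\mathbb R^N$ and $\psi\in W^{1,1}(\mathbb R^N)$, then
$$\Big|\int\big(g(\lambda x+z)-\langle g\rangle\big)\psi(x)\,dx\Big|\le\frac C\lambda\|g\|_\infty\|\nabla\psi\|_1. \tag{15}$$
To see this, tile $\mathbb R^N$ by cubes of side $1/\lambda$. On each cube the first factor has mean zero. So we may subtract from $\psi$ its mean on the cube and apply Poincaré's inequality.

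**Lemma 3.** *Every sequence $\lambda\to\infty$ has a subsequence along which $P_\lambda(s)\to H_M(s)$ in $L^1(\mathbb R^N)$ for almost every $s>0$.*

*Proof.* **Step 1: the approximate equation.** Fix a compact interval $S\subset(0,\infty)$ and $\varphi\in C_c^\infty(\mathbb R^N)$. Let $I_\lambda(s)$ be the value of $\int f\varphi(X/\lambda)\,dy$ at time $t=\lambda^2s$.

Substitute $y=\lambda x+c\lambda^2s$, so that $X/\lambda=x+O(1/\lambda)$. By (7) and (11),
$$\lambda^Nf=mP_\lambda+O(\lambda^{-1}P_\lambda^2),\qquad \lambda^{N+1}R=\mathbf 1_{N=1}\,\beta m^2P_\lambda^2+O\big(\lambda^{-1}(P_\lambda^2+|P_\lambda|^r)\big).$$
Hence, by (12) and (13), the following hold up to errors $O(1/\lambda)$ in $L^1(S)$:
$$I_\lambda=\int mP_\lambda\varphi\,dx,\qquad I_\lambda'=\int P_\lambda\,mQ:D^2\varphi\,dx+\mathbf 1_{N=1}\int\beta m^2(1+\chi')P_\lambda^2\varphi'\,dx.$$
Here the periodic coefficients are evaluated at $y$, and $\varphi$ and its derivatives at $x$.

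By (13), the functions $P_\lambda\varphi$, $P_\lambda D^2\varphi$ and $P_\lambda^2\nabla\varphi$ are bounded in $L^1(S;W^{1,1})$. So (15) lets us replace each periodic coefficient by its mean. Thus, in $L^1(S)$,
$$I_\lambda=\int P_\lambda\varphi\,dx+O(1/\lambda),\qquad I_\lambda'=\int\big(P_\lambda\,\eta:D^2\varphi+aP_\lambda^2\,\partial_x\varphi\big)dx+O(1/\lambda). \tag{16}$$

**Step 2: compactness.** This is the usual Aubin–Lions argument. By (13) and (16), $I_\lambda$ is bounded in $W^{1,1}(S)$. So, along the given sequence, the functions $s\mapsto\int P_\lambda\varphi\,dx$ are relatively compact in $L^1(S)$. They are uniformly bounded, hence also relatively compact in $L^2(S)$.

Let $\omega\in C_c^\infty(\mathbb R^N)$, and expand $\omega P_\lambda$ in a Fourier series on a cube containing the support of $\omega$. We have just shown that each coefficient is relatively compact in $L^2(S)$. By the gradient bound in (13), the frequencies larger than $\Lambda$ contribute $O(1/\Lambda)$ to the space-time $L^2$ norm, uniformly in $\lambda$. So $\omega P_\lambda$ is relatively compact in $L^2(S\times\mathbb R^N)$.

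A diagonal argument gives a subsequence with $P_\lambda\to H$ in $L^2_{\rm loc}((0,\infty)\times\mathbb R^N)$, and with $P_\lambda(s)\to H(s)$ in $L^2_{\rm loc}(\mathbb R^N)$ for almost every $s$. By (14), the latter convergence also holds in $L^1(\mathbb R^N)$.

**Step 3: identification of the limit.** By (16), $H$ solves (3) in distributions for $s>0$. By (13), $H\in L^2_{\rm loc}((0,\infty);H^1(\mathbb R^N))$. Moreover, for almost every $s$,
$$\|H(s)\|_1\le C,\qquad \int_{|x|>\rho}|H(s)|\le\frac{C\sqrt s}\rho,\qquad \int H(s)=M. \tag{17}$$
The first two statements follow from (13) and (14). For the third, mass conservation, (7) and Lemma 1 give
$$M=\int m(\lambda x+c\lambda^2s)P_\lambda(s,x)\,dx+o(1).$$
The right side tends to $\int H(s)$, by (15) and the density of $W^{1,1}$ in $L^1$.

In the rest of this step, $s\to0$ through times for which (17) holds.

Suppose $a=0$. The Fourier transform satisfies $\partial_s\hat H=-(\xi\cdot\eta\xi)\hat H$, and $\hat H(s,\xi)\to M$ as $s\to0$ by (17). So $H=M\Gamma$.

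Suppose $a\ne0$, so that $N=1$. The function $\Psi(s,x)=\int_{-\infty}^xH(s,z)\,dz$ is bounded. Since $H$ and $H^2$ are integrable on $S\times\mathbb R$ for each $S$, we may integrate (3) from $-\infty$ to get
$$\partial_s\Psi=\eta\,\partial_xH-aH^2\in L^1_{\rm loc}.$$
By the chain rule, $Z=e^{-a\Psi/\eta}$ is a bounded solution of $\partial_sZ=\eta\,\partial_x^2Z$. By (17), as $s\to0$ it tends to $1$ for $x<0$ and to $e^{-aM/\eta}$ for $x>0$. Uniqueness of bounded solutions of the heat equation gives
$$Z(s,x)=1+(e^{-aM/\eta}-1)\int_{-\infty}^x\Gamma(s,z)\,dz.$$
By (4), $H=H_M$. ∎

## 6. End of the proof

We claim that
$$\|P_\lambda(1)-H_M(1)\|_1\to0\qquad\text{as }\lambda\to\infty. \tag{18}$$
It suffices to prove this along any subsequence given by Lemma 3. Call a time $s$ *good* if $P_\lambda(s)\to H_M(s)$ in $L^1$ along that subsequence. Fix a good $s_0\in(0,1)$. For almost every $\sigma>0$, both $s_0+\sigma$ and $1+\sigma$ are good. Take such a $\sigma$.

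Let $\ell_\lambda\in\mathbb Z^N$ be a lattice point nearest to $c\lambda^2\sigma$. Then $z_\lambda=(\ell_\lambda-c\lambda^2\sigma)/\lambda\to0$. By periodicity,
$$f(t+\lambda^2\sigma,\,y+\ell_\lambda)=W\big(y,\ p(t+\lambda^2\sigma,\,y+\ell_\lambda)\big)$$
is also a solution of (5). Its $L^1$ distance to $f$ at time $\lambda^2$ is therefore at most that at time $\lambda^2s_0$. Since $\kappa\le\partial_kW\le C$, rescaling gives
$$\|P_\lambda(1+\sigma,\cdot+z_\lambda)-P_\lambda(1)\|_1\le C\,\|P_\lambda(s_0+\sigma,\cdot+z_\lambda)-P_\lambda(s_0)\|_1,$$
with $C$ independent of $\lambda$ and $\sigma$. The times $1+\sigma$, $s_0+\sigma$ and $s_0$ are good, so
$$\limsup_{\lambda\to\infty}\|H_M(1+\sigma)-P_\lambda(1)\|_1\le C\,\|H_M(s_0+\sigma)-H_M(s_0)\|_1.$$
Since $H_M\in C((0,\infty);L^1)$, letting $\sigma\to0$ proves (18).

With $t=\lambda^2$, (18) says that $\|p(t)-H_M(t,\cdot-ct)\|_1\to0$. By (7) and Lemma 1,
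$$\|f(t)-mp(t)\|_1\le C\|p(t)\|_2^2\to0.$$
By self-similarity,
$$\|H_M(t+\tfrac12)-H_M(t)\|_1=\|H_M(1+\tfrac1{2t})-H_M(1)\|_1\to0.$$
Since $m$ is bounded, these three limits give
$$\|f(t)-m\,H_M(t+\tfrac12,\cdot-ct)\|_1\to0,$$
which is the theorem. ∎

## Appendix A. The constants agree with Dalibard's

The arXiv version of [5] prints $c=N\langle bm\rangle$. The factor $N$ is a misprint. The solvability condition used in §2.2 of that paper is $c=\langle bm\rangle$, and the example $A=bu$ with constant $b$ confirms this value.

In [5], the other coefficients are
$$\tilde\eta_{ij}=\delta_{ij}-\langle(b_i-c_i)f_{1,j}\rangle,\qquad \tilde a=\langle\beta m^2\rangle+\langle(b-c)g_1\rangle\quad(N=1),$$
where $Lf_{1,j}=-m(b_j-c_j)+2\partial_jm$ and $Lg_1=-(\beta m^2)'$.

By (2), $\langle(b_i-c_i)g\rangle=\langle\chi_iLg\rangle$ for every $g$. This gives $\tilde a=\langle\beta m^2\rangle+\langle\chi'\beta m^2\rangle=a$.

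Next let $\zeta=\chi\cdot\xi$. From $\langle mL^*(\zeta^2)\rangle=0$ we get $\langle m\zeta L^*\zeta\rangle=\langle m|\nabla\zeta|^2\rangle$. Hence, as is also computed in [5],
$$\xi\cdot\tilde\eta\xi=|\xi|^2+\langle m\zeta L^*\zeta\rangle+2\langle m\,\xi\cdot\nabla\zeta\rangle=\langle m|\xi+\nabla\zeta|^2\rangle=\xi\cdot\eta\xi.$$
So $\eta$ is the symmetric part of $\tilde\eta$, and the two profile equations coincide.

## Appendix B. Solutions do not blow up

Let $f(0)\in C_c^\infty$. Picard iteration in Duhamel's formula gives a solution on a maximal interval $[0,T^*)$. It is bounded on compact subintervals, and $T^*=\infty$ unless it becomes unbounded in finite time. Inequality (10) holds on $[0,T^*)$, so $\|f(t)\|_2\le C$ there.

By (G) and the smoothness of $B$, we have $|\operatorname{div}_yB(y,k)|\le C(|k|+|k|^{1+2/N})$. Let $2\le q<\infty$ and $g=|f|^{q/2}$. Multiply (5) by $q|f|^{q-2}f$ and integrate by parts as in Lemma 1:
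$$\frac d{dt}\|g\|_2^2+2\|\nabla g\|_2^2\le C_q\int(1+|f|^{2/N})g^2.$$
By Hölder's inequality and the Sobolev inequality for $W^{1,1}$,
$$\int|f|^{2/N}g^2\le\|f\|_2^{2/N}\|g^2\|_{N/(N-1)}\le C\|g\|_2\|\nabla g\|_2.$$
By Young's inequality and Gronwall's lemma, every $\|f(t)\|_q$ stays bounded on bounded time intervals. Since $|B(y,f)|\le C(|f|+|f|^r)$, so does $\|B(\cdot,f)\|_{2N}$. Duhamel's formula now gives
$$\|f(t)\|_\infty\le\|f(0)\|_\infty+C\int_0^t(t-t')^{-3/4}\|B(\cdot,f(t'))\|_{2N}\,dt'.$$
Hence $T^*=\infty$.
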